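\documentclass[a4paper,oneside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tX}{\mathscr{X}}
\newcommand{\tL}{\mathscr{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\REH}{\mathcal{EH}}
\newcommand{\Yam}{\mathcal{Y}^{\T}_{CR}}
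\newcommand{\Ysup}{\mathcal{Y}^{\T}_{\sup}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\title{The CR Yamabe invariant and K-semistability via Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Lahdili, Legendre and Scarpa bounded the equivariant CR Yamabe invariant of a polarised manifold by the Einstein-Hilbert invariants of its test configurations, and deduced a criterion for the K-semistability of Sasaki manifolds. We give a short proof of both results that uses no geodesics and no pluripotential theory. For a fixed K\"ahler metric, we build a conformal factor from the mean weight of an orthonormal basis of sections. Its energy is estimated by the Bergman kernel expansion and elementary inequalities for means and variances. The argument covers all test configurations in the sense of Collins and Sz\'ekelyhidi, including the singular and the non-equivariant ones.
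\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper we revisit a link between the CR Yamabe problem and K-stability found by Lahdili, Legendre and Scarpa. Each K\"ahler metric on a polarised manifold $(X,L)$ determines a conformal class of contact forms on the circle bundle of $L$, and hence a \emph{CR Yamabe energy}. These energies have a natural upper bound coming from the Sasaki-Reeb cone. The main theorem of \cite{LLS25} says that if this bound is sharp, then the circle bundle is a K-semistable Sasaki manifold.

The proof in \cite{LLS25} extends that of \cite{LLS23}, and parallels Inoue's work on Perelman's entropy \cite{Ino21}. It follows the Einstein-Hilbert functional along the weak geodesic ray of a test configuration. The ray is only $C^{1,1}$ \cite{CTW18}, so the total scalar curvature has to be replaced by an action functional. One proves that this functional is convex by the method of \cite{BB17}, and then studies its slopes at zero and at infinity. The same framework is used for toric manifolds in \cite{LST26}, and we know of no other proof.

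Our purpose is to replace all of this by an estimate for a single smooth metric. We begin with the statements.

\subsection{The CR Yamabe invariant and K-semistability}

Let $(X,L)$ be a connected polarised manifold of dimension $n\geq1$, with circle bundle $N$ and cone
\[
Y=\Spec R,\qquad R=\bigoplus_{k\geq0}R_k,\qquad R_k=H^0(X,L^k).
\]
Fix a compact torus $\T$ of automorphisms of $L$ containing the fibrewise circle action. A $\T$-invariant K\"ahler form $\omega\in2\pi c_1(L)$ is the curvature of an invariant connection form $\eta$ on $N$. Its CR Yamabe energy and the \emph{CR Yamabe invariant} are
\[
\Yam(\omega)=\inf_f\EH(f^{-1}\eta),\qquad \Ysup(X,L)=\sup_\omega\Yam(\omega).
\]
Here $f$ runs over the smooth positive $\T$-invariant functions, and $\EH$ is the CR Einstein-Hilbert functional, recalled in \eqref{eq:EH}. For $\chi$ in the Sasaki-Reeb cone $\kt_+\subset\operatorname{Lie}\T$, the number $\REH(\chi)=\EH(\eta(\chi)^{-1}\eta)$ does not depend on $\omega$. It attains a minimum $\REH_{\min}$ on $\kt_+$ \cite{BHL18}, and clearly $\Ysup(X,L)\leq\REH_{\min}$.

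\begin{theorem}[{\cite[Theorem 1.4]{LLS25}}]\label{thm:Kss}
Suppose that $\Ysup(X,L)=\REH_{\min}$, and let $\chi_{\min}\in\kt_+$ minimise $\REH$. Then the Sasaki manifold $N$ with Reeb field $\chi_{\min}$ is K-semistable in the sense of \cite{CS18}.
\end{theorem}

As in \cite{LLS25}, this follows from a bound valid for every Reeb field. Below, $a_0$ and $a_1$ are the first two coefficients of the index character, see \S\ref{ss:index}.

\begin{theorem}\label{thm:bound}
Let $\chi\in\kt_+$, and consider a test configuration for $(Y,\chi)$ with central fibre $Y_0$ and generator $\zeta$. For all sufficiently small $s>0$,
\begin{equation}\label{eq:bound}
\Ysup(X,L)\leq\frac{4a_1(Y_0,\chi-s\zeta)}{a_0(Y_0,\chi-s\zeta)^{\frac n{n+1}}}.
\end{equation}
For a smooth ample $\T$-equivariant test configuration $(\tX,\tL)$ of $(X,L)$, the right-hand side is the invariant $\EH^\chi_s(\tX,\tL)$ of \cite{LLS25}.
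\end{theorem}

This contains \cite[Theorem 1.5]{LLS25}, which treats smooth ample dominant $\T$-equivariant test configurations with reduced central fibre. The inequality \eqref{eq:bound} needs none of these assumptions on the test configuration. It is the CR counterpart of Inoue's bound for the $\mu$-entropy \cite{Ino21}.

\subsection{An upper bound from filtrations}

All we use of a test configuration is the filtration it induces on $R$. In this paper, a \emph{filtration} is a decreasing, left-continuous family of $\T$-invariant subspaces $\cF^wR_k\subset R_k$, given for $w\in\R$ and all large $k$, with two properties:
\begin{itemize}
\item $\cF^wR_k\cdot\cF^{w'}R_{k'}\subset\cF^{w+w'}R_{k+k'}$;
\item $\cF^{ky_0}R_k=R_k$ and $\cF^wR_k=0$ for $w>ky_1$, for some constants $0<y_0<y_1$.
\end{itemize}
Its \emph{weights} $w_{k,i}$, $1\leq i\leq\dim R_k$, are the jumping numbers on $R_k$, counted with multiplicity.

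\begin{theorem}\label{thm:filtration}
Let $\cF$ be a filtration such that, as $t\to0^+$,
\begin{equation}\label{eq:expansion}
F(t):=\sum_{k,i}e^{-tw_{k,i}}=\frac{n!\,a_0}{t^{n+1}}+\frac{(n-1)!\,a_1}{t^n}+O(t^{1-n}).
\end{equation}
Then $\Ysup(X,L)\leq4a_1/a_0^{n/(n+1)}$.
\end{theorem}

The idea is the following. Take an orthonormal basis $\sigma_i$ of $R_k$ adapted to $\cF$. At each point $x$, the numbers $|\sigma_i(x)|^2$, once normalised, form a probability distribution on the values $y=w_{k,i}/k$. Let $f_k(x)$ be its mean. The sum $\sum_iw_{k,i}^{-n}$ is the integral of the expectation of $y^{-n}$ against the normalised Bergman density, and we compare this expectation with $f_k^{-n}$. The Bergman kernel expansion gives the scalar curvature term of $\EH$. The gap in Jensen's inequality pays for the gradient term, because the mean varies slowly where the variance is small.

The strategy of combining the Bergman kernel expansion with an exact inequality at level $k$ is due to Donaldson \cite{Don05}. Lemma~\ref{lem:count} takes the place of his monotonicity of the Chow weight, and is proved by the rank estimate behind Welch's bound \cite{Wel74}. Our use of Jensen's inequality is that of Berezin and Lieb \cite{Ber72,Lie73}, and Lemma~\ref{lem:variance} is a form of the Cram\'er-Rao inequality. The function $f_k$ is, up to normalisation, the initial speed of the Bergman geodesic of Phong and Sturm \cite{PS07}. The leading-order asymptotics of weighted Bergman kernels of this kind were determined by Finski \cite{Fin24}. We do not use those results; what we add is a sharp lower bound at the next order.

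\paragraph{Plan of the paper and further remarks.}
Section~\ref{sec:background} fixes the notation and recalls the index character. In Section~\ref{sec:Kstab} we deduce Theorems~\ref{thm:Kss} and~\ref{thm:bound} from Theorem~\ref{thm:filtration}. The latter is proved in Section~\ref{sec:Bergman}, which does not depend on Section~\ref{sec:Kstab}.

\begin{remark}
Besides the index character expansion that enters the definition of K-semistability, we quote three standard results: the equivariant Riemann-Roch formula, the existence of the limit measure of a filtration, and the Bergman kernel expansion of a smooth metric. We use no result of \cite{LLS23,LLS25}, nor the solution of the CR Yamabe problem. In exchange, our argument says nothing about the behaviour of $\EH$ along geodesic rays.
\end{remark}

\section{The Einstein-Hilbert functional and the index character}\label{sec:background}

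This Section collects definitions and known facts. We write $\omega^{[p]}=\omega^p/p!$, and take scalar curvatures and norms with respect to the Riemannian metric of $\omega$.

\subsection{The CR Einstein-Hilbert functional}

Let $\vol=(2\pi)^{-n}\omega^{[n]}$, a measure of mass $L^n/n!$. For a positive function $f$ on $X$, set
\begin{equation}\label{eq:EH}
\begin{gathered}
\bS(f)=\int_X\Bigl(f^{-n}\Scal(\omega)+n(n+1)f^{-n-2}|\dd f|^2\Bigr)\vol,\qquad \bV(f)=\int_Xf^{-n-1}\vol,\\
\EH(f^{-1}\eta)=\bS(f)/\bV(f)^{\frac n{n+1}}.
\end{gathered}
\end{equation}
By the conformal transformation law recalled in \cite[\S2.1]{LLS25}, $\bS(f)$ and $\bV(f)$ are the total Tanaka-Webster scalar curvature and the volume of $f^{-1}\eta$, both divided by $(2\pi)^{n+1}$. This normalisation rescales $\EH$ by a universal constant.

If $f\in W^{1,2}(X)$ is $\T$-invariant and lies between two positive constants, then
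\begin{equation}\label{eq:sobolev}
\bS(f)\geq\Yam(\omega)\,\bV(f)^{\frac n{n+1}}.
\end{equation}
Indeed, the heat flow gives smooth invariant functions with the same bounds that converge to $f$ in $W^{1,2}$.

\subsection{The index character of a Reeb field}\label{ss:index}

We normalise weights so that the generator $\xi_0$ of the fibrewise action has weight $k$ on $R_k$. The Sasaki-Reeb cone is $\kt_+=\{\chi\mid\eta(\chi)>0\}$. Equivalently, $\chi$ has positive weights on $R_k$ for all $k\geq1$ \cite[\S2.1]{CS18}. As $R$ is finitely generated, these weights lie between two positive multiples of $k$.

More generally, let a torus act on an affine scheme $Z$ of dimension $n+1$, and let $\xi$ be a Reeb field, that is, an element of the Lie algebra with positive weights on the non-constant homogeneous functions. The \emph{index character} is the sum of $e^{-tw}$ over the weights $w$ of $\xi$ on $\C[Z]$, with multiplicity. By \cite[Theorem 3]{CS18} it has an expansion of the form \eqref{eq:expansion}, whose coefficients $a_0(Z,\xi)$ and $a_1(Z,\xi)$ are smooth in $\xi$. They do not change if we discard finitely many weights.

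We will use that, for integers $p\geq0$,
\begin{equation}\label{eq:sum}
\sum_{k\geq1}k^pe^{-ku}=p!\,u^{-p-1}+O(1)\qquad\text{as }u\to0^+.
\end{equation}
The next fact is well known. We include the computation to fix the constants.

\begin{lemma}\label{lem:RR}
Let $\chi\in\kt_+$ and $\ell=\eta(\chi)$. Then $a_0(Y,\chi)=\bV(\ell)$ and $4a_1(Y,\chi)=\bS(\ell)$.
\end{lemma}

\begin{proof}
For small $t$ and large $k$, the equivariant Riemann-Roch formula \cite[Chapter 8]{BGV92} expresses the sum of $e^{-tw}$ over the weights of $\chi$ on $R_k$ as
\[
\int_Xe^{k(\omega/2\pi-t\ell)}\,\mathrm{Td}(t),\qquad \mathrm{Td}(t)=1+\frac{\Ric(\omega)}{4\pi}-\frac t4\Delta\ell+\cdots.
\]
Here $\Delta$ is the non-negative Laplacian, and the equivariant Todd form $\mathrm{Td}(t)$ is a convergent series whose omitted terms are $t^j$ times a $2p$-form, with $j+p\geq2$. Sum over $k$ using \eqref{eq:sum}. The omitted terms contribute $O(t^{1-n})$, so $a_0=\bV(\ell)$ and
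\[
4a_1=\int_X\bigl(\ell^{-n}\Scal(\omega)-n\ell^{-n-1}\Delta\ell\bigr)\vol=\bS(\ell).\qedhere
\]
\end{proof}

\section{The CR Yamabe invariant and K-stability}\label{sec:Kstab}

In this Section we assume Theorem~\ref{thm:filtration} and prove the other two theorems of the Introduction.

\subsection{From test configurations to filtrations}\label{ss:tc}

We recall the definitions of \cite[\S5]{CS18}. Fix $\chi\in\kt_+$, and let $R^\beta\subset R$ be the finite-dimensional space on which $\chi$ has weight $\beta$.

\begin{definition}
A \emph{test configuration} for $(Y,\chi)$ consists of finitely many elements $x_j\in R^{\beta_j}$, with $\beta_j>0$, that generate $R^\beta$ for all large $\beta$, together with integers $\lambda_j$. Filter the algebra generated by the $x_j$ by the spans of the monomials $\prod x_j^{m_j}$ with $\sum m_j\lambda_j\geq\lambda$. The \emph{central fibre} $Y_0$ is the spectrum of the associated graded algebra, and the \emph{generator} $\zeta$ acts with weight $-\lambda$ on its $\lambda$-th piece.
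\end{definition}

The Futaki invariant of \cite[Definition 5.2]{CS18} is a positive multiple of the derivative at $s=0$ of the right-hand side of \eqref{eq:bound}, and $(Y,\chi)$ is \emph{K-semistable} if this invariant is always non-negative. Note that the $x_j$ need only be homogeneous for $\chi$, so every torus whose Lie algebra contains $\chi$ is allowed for, as \cite[Definition 5.3]{CS18} requires.

\begin{proof}[Proof of \eqref{eq:bound}]
Take any $s>0$ such that all $\beta_j+s\lambda_j$ are positive. Let $\cG^w$ be the span of the monomials with $\sum m_j(\beta_j+s\lambda_j)\geq w$. Then $\cG^w\cdot\cG^{w'}\subset\cG^{w+w'}$. For large $\beta$, the jumping numbers of $\cG$ on $R^\beta$ are the weights of $\chi-s\zeta$ on the corresponding part of $\C[Y_0]$, and they lie between two positive multiples of $\beta$. If the $x_j$ are $\T$-homogeneous, then $\cG$ is a filtration in our sense, and Theorem~\ref{thm:filtration} gives \eqref{eq:bound}.

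In general we pass to initial terms, as in the theory of Gr\"obner bases. Order the weight lattice of $\T$ lexicographically. Let $\cF^w$ be spanned by the leading $\T$-homogeneous components of the elements of $\cG^w\cap R^\beta$, for all $\beta$. This space is $\T$-invariant, and in particular graded by $k$. Since $R$ is a domain, leading components multiply, so $\cF$ is multiplicative. By Gaussian elimination, $\dim\cF^w\cap R^\beta=\dim\cG^w\cap R^\beta$. Hence $\cF$ is a filtration with the same weights as $\cG$, up to finitely many, and Theorem~\ref{thm:filtration} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kss}]
Consider any test configuration for $(Y,\chi_{\min})$. The weights of $\chi_{\min}$ on $\C[Y_0]$ and on $R$ agree up to finitely many. By Lemma~\ref{lem:RR}, the right-hand side of \eqref{eq:bound} therefore equals $\REH_{\min}=\Ysup(X,L)$ at $s=0$. By \eqref{eq:bound} it is at least this large for small $s>0$, so its derivative at $s=0$ is non-negative.
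\end{proof}

\subsection{Smooth test configurations}

It remains to match our bound with the invariant defined in \cite{LLS25}. This is not needed for Theorem~\ref{thm:Kss}.

Let $\pi\colon(\tX,\tL)\to\mathbb{P}^1$ be a smooth ample $\T$-equivariant test configuration, with fibres $X_\tau$ and $X_1=X$. Its generator $\zeta$ covers $\partial/\partial\vartheta$, where $\vartheta=\arg\tau$. Choose an invariant K\"ahler form $\Omega\in2\pi c_1(\tL)$ with connection form $\hat\eta$, and take $s>0$ such that
\[
\ell:=\hat\eta(\chi-s\zeta)>0.
\]
For $k_0$ large, choose generators of $\bigoplus_{k\geq k_0}H^0(\tX,\tL^k)$ that are homogeneous for $\T$ and $\zeta$. Let $x_j$ be their restrictions to $X_1$, and $-\lambda_j$ their $\zeta$-weights. This is a test configuration as in \S\ref{ss:tc}, with $\beta_j+s\lambda_j>0$, and $\C[Y_0]$ agrees with $\bigoplus_kH^0(X_0,\tL^k)$ in large degrees (the Rees construction, see \cite[\S2.5]{BHJ17}).

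Write $\bS_\infty,\bV_\infty$ for the values of \eqref{eq:EH} at $\ell$ on $X_\infty$. Write $\bS_\tX,\bV_\tX$ for their values at $\ell$ on $\tX$, where $n$ is replaced by $n+1$. Let $\mu_\FS=(|\tau|^2-1)/(|\tau|^2+1)$ and $\omega_\FS=\dd\mu_\FS\wedge\dd\vartheta$, so that $\Ric(\omega_\FS)=\omega_\FS$. In our normalisation, \cite[Definition 5.2]{LLS25} gives $\EH_s^\chi(\tX,\tL)=\bS_s^\chi/(\bV_s^\chi)^{n/(n+1)}$ with
\begin{gather*}
\bV_s^\chi=\bV_\infty-(n+1)s\bV_\tX,\qquad \bS_s^\chi=\bS_\infty-ns\,\bS_\tX+2ns\,\bB,\\
\bB=\frac1{(2\pi)^{n+1}}\int_\tX\Bigl(\ell^{-n-1}\pi^*\omega_\FS\wedge\Omega^{[n]}+(n+1)s\,\ell^{-n-2}\pi^*\mu_\FS\,\Omega^{[n+1]}\Bigr).
\end{gather*}

\begin{remark}
In \cite{LLS25} the ratio $\hat\eta(\zeta)/\hat\eta(\chi)$ is taken to be a constant $\mu_{\max}$ on $X_\infty$; this constant is zero for the usual lift of the action. Accordingly, $\bV_\infty$ and $\bS_\infty$ appear there as $(1-s\mu_{\max})^{-n-1}\bV(\eta(\chi))$ and $(1-s\mu_{\max})^{-n}\bS(\eta(\chi))$. The form given above is valid for any lift.
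\end{remark}

The following completes the proof of Theorem~\ref{thm:bound}. For $\chi=\xi_0$ it is essentially \cite[Theorem 1.7]{LLS23}.

\begin{proposition}
We have $a_0(Y_0,\chi-s\zeta)=\bV_s^\chi$ and $4a_1(Y_0,\chi-s\zeta)=\bS_s^\chi$.
\end{proposition}

\begin{proof}
Let $F_\tX$, $F_0$ and $F_\infty$ be the index characters of $\xi=\chi-s\zeta$ on the cones over $\tX$, $X_0$ and $X_\infty$. For large $k$, the restriction maps from $H^0(\tX,\tL^k)$ to the two fibres are onto. Multiplication by $\tau$ maps the kernel at $\infty$ isomorphically to the kernel at $0$, and lowers $\xi$-weights by $s$. Thus
\[
F_\tX-F_0=e^{ts}(F_\tX-F_\infty)+O(1).
\]
Apply Lemma~\ref{lem:RR} to $\tX$ and to $X_\infty$, and compare the coefficients of $t^{-n-1}$ and $t^{-n}$. We get $a_0=\bV_s^\chi$ and
\[
4a_1=\bS_\infty-ns\,\bS_\tX+2ns\bigl(2\bV_\infty-(n+1)s\bV_\tX\bigr).
\]
We claim that the last bracket equals $\bB$. The form $\gamma=\pi^*\bigl((1+\mu_\FS)\dd\vartheta\bigr)$ is smooth away from $X_\infty$, and $\dd\gamma=\pi^*\omega_\FS$. Since $\dd\ell=-\iota_\xi\Omega$, contracting $\gamma\wedge\Omega^{[n+1]}=0$ with $\xi$ gives $\dd\ell\wedge\gamma\wedge\Omega^{[n]}=\gamma(\xi)\Omega^{[n+1]}$. As $\gamma(\xi)=-s(1+\pi^*\mu_\FS)$,
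\[
\dd\bigl(\ell^{-n-1}\gamma\wedge\Omega^{[n]}\bigr)=\ell^{-n-1}\pi^*\omega_\FS\wedge\Omega^{[n]}+(n+1)s\,\ell^{-n-2}(1+\pi^*\mu_\FS)\,\Omega^{[n+1]}.
\]
Stokes' Theorem on $\{|\tau|\leq r\}$, with $r\to\infty$, yields $2\bV_\infty=\bB+(n+1)s\bV_\tX$.
\end{proof}

\section{Bergman kernels and filtrations}\label{sec:Bergman}

We now prove Theorem~\ref{thm:filtration}. Fix a filtration $\cF$ and a $\T$-invariant K\"ahler form $\omega\in2\pi c_1(L)$. Throughout, $k$ is large and constants depend only on these data. By a theorem of Boucksom and Chen \cite{BC11}, see also \cite[\S5]{BHJ17}, the measures
\[
\nu_k=k^{-n}\sum_i\delta_{w_{k,i}/k}
\]
converge weakly to a measure $\nu$ on $[y_0,y_1]$, of mass $L^n/n!$. For a function $v(y)$ on this interval, put
\[
D_k(v)=k\int v\dd(\nu_k-\nu).
\]
The main estimate is the following; it does not assume \eqref{eq:expansion}.

\begin{proposition}\label{prop:main}
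There is a constant $C$ such that
\begin{equation}\label{eq:crude}
D_k(v)\geq-C\sup|v|
\end{equation}
for all large $k$ and all smooth convex decreasing functions $v$ on $[y_0,y_1]$. Moreover,
\begin{equation}\label{eq:sharp}
4\liminf_{k\to\infty}D_k(y^{-n})\geq\Yam(\omega)\Bigl(\int y^{-n-1}\dd\nu\Bigr)^{\frac n{n+1}}.
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:Mellin}
If \eqref{eq:expansion} holds, then $a_0=\int y^{-n-1}\dd\nu$ and $a_1\geq\liminf_kD_k(y^{-n})$.
\end{lemma}

Together, these give $\Yam(\omega)\leq4a_1/a_0^{n/(n+1)}$ for every $\omega$, which is Theorem~\ref{thm:filtration}.

\subsection{The mean weight}

Equip $L$ with a $\T$-invariant Hermitian metric of curvature $\omega$, and $R_k$ with the $L^2$ product for the measure $\vol$. Choose an orthonormal basis of $\T$-eigenvectors $\sigma_i$ such that $\cF^wR_k$ is spanned by the $\sigma_i$ with $w_{k,i}\geq w$. The Bergman kernel expansion \cite{Zel98,Lu00} states that, in the $C^2$ norm,
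\begin{equation}\label{eq:Bergman}
\rho_k:=k^{-n}\sum_i|\sigma_i|^2=1+\frac{\Scal(\omega)}{4k}+O(k^{-2}).
\end{equation}
The $\sigma_i$ embed $X$ in projective space. Let $e(x)$ be a unit vector representing the image of $x$. The form $\mathrm{i}\partial\bar\partial\log|z|^2$ on projective space pulls back to $k\omega_k$, where
\begin{equation}\label{eq:omegak}
\omega_k=\omega+k^{-1}\mathrm{i}\partial\bar\partial\log\rho_k=\omega+O(k^{-2}).
\end{equation}
Set $\vol_k=(2\pi)^{-n}\omega_k^{[n]}$. For a function $\psi$ on $[y_0,y_1]$, define smooth $\T$-invariant functions on $X$ by
\[
\E_k[\psi]=\sum_i\psi(w_{k,i}/k)\,|e_i|^2,\qquad \Var_k[\psi]=\E_k[\psi^2]-\E_k[\psi]^2,\qquad f_k=\E_k[y].
\]
Then $y_0\leq f_k\leq y_1$. Since the $\sigma_i$ have unit norm,
\begin{equation}\label{eq:trace}
\int\psi\dd\nu_k=\int_X\E_k[\psi]\,\rho_k\,\vol.
\end{equation}

\begin{lemma}\label{lem:variance}
For every $\psi$, we have $\bigl|\dd\E_k[\psi]\bigr|^2_{\omega_k}\leq2k\Var_k[\psi]$.
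\end{lemma}

\begin{proof}
Let $A$ be the diagonal matrix with entries $\psi(w_{k,i}/k)$. Then $\E_k[\psi]$ is the restriction to $X$ of the function $H=\langle Ae,e\rangle$ on projective space. A tangent vector $e'\perp e$ has squared length $2|e'|^2$, and $\dd H(e')=2\operatorname{Re}\langle(A-H)e,e'\rangle$. So $|\dd H|^2\leq2|(A-H)e|^2=2\Var_k[\psi]$. Now restrict to $X$, where the induced metric is $k\omega_k$.
\end{proof}

The next lemma is where the multiplicativity of $\cF$ does its work. It has no error term.

\begin{lemma}\label{lem:count}
For every $c\in\R$, we have $\vol_k(\{f_k>c\})\leq\nu([c,\infty))$. Consequently, for every smooth decreasing $v$,
\[
\int_Xv(f_k)\,\vol_k\geq\int v\dd\nu.
\]
\end{lemma}

\begin{proof}
Fix $k$, and let $U=\{f_k>c\}$, which we may assume non-empty. For $m\geq1$, the coordinates of $e(x)^{\otimes m}$ are, up to a common factor, the values at $x$ of the products $\sigma_{i_1}\cdots\sigma_{i_m}$. Let $P$ be the projection onto the coordinates with $w_{k,i_1}+\dots+w_{k,i_m}\geq cmk$. Consider the positive semidefinite matrices
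\[
Q=\int_Ue^{\otimes m}\,(e^{\otimes m})^*\,\vol_k\qquad\text{and}\qquad Q'=PQP.
\]
The products selected by $P$ lie in $\cF^{cmk}R_{mk}$. Hence the vectors $Pe(x)^{\otimes m}$ span a space of dimension at most $\dim\cF^{cmk}R_{mk}$, and
\[
\rank Q'\leq(mk)^n\,\nu_{mk}([c,\infty)).
\]

Let $m\to\infty$. The number $|Pe(x)^{\otimes m}|^2$ is the probability that the average of $m$ independent samples from a distribution with mean $f_k(x)$ is at least $c$. For $x\in U$ it tends to $1$ by the law of large numbers, so $\tr Q'\to\vol_k(U)$.

Next, $|\langle e(x),e(x')\rangle|^2$ is less than $1$ for $x'\neq x$. It equals $1-|z|^2+O(|z|^3)$ in coordinates $z$ centred at $x$ for which $k\omega_k=\mathrm{i}\sum\dd z_j\wedge\dd\bar z_j$ at $x$. By Laplace's method, the integral over $x'\in X$ of its $m$-th power against $\vol_k$ is $(1+o(1))(mk)^{-n}$, uniformly in $x$. Therefore
\[
\tr Q'^2\leq\tr Q^2=\iint_{U\times U}|\langle e(x),e(x')\rangle|^{2m}\,\vol_k\,\vol_k\leq(1+o(1))(mk)^{-n}\vol_k(U).
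\]
The inequality $(\tr Q')^2\leq\rank Q'\cdot\tr Q'^2$ now gives
\[
\vol_k(U)\leq\limsup_{m\to\infty}\nu_{mk}([c,\infty))\leq\nu([c,\infty)).
\]
For the second assertion, integrate this against $-v'(c)\dd c$ and use that $\vol_k$ and $\nu$ have the same mass.
\end{proof}

\subsection{The conformal factor}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $v$ be smooth, convex and decreasing. By Jensen's inequality, $J_k:=\E_k[v]-v(f_k)\geq0$. By \eqref{eq:Bergman} and \eqref{eq:omegak},
\[
\rho_k\vol=\vol_k+\Bigl(\frac{\Scal(\omega)}{4k}+O(k^{-2})\Bigr)\vol.
\]
Substitute $\E_k[v]=v(f_k)+J_k$ in \eqref{eq:trace}, and apply Lemma~\ref{lem:count}. We obtain
\begin{equation}\label{eq:basic}
D_k(v)\geq\frac14\int_Xv(f_k)\Scal(\omega)\,\vol+k\int_XJ_k\,\rho_k\,\vol-\frac Ck\sup|v|,
\end{equation}
which implies \eqref{eq:crude}.

From now on $v(y)=y^{-n}$. We may assume that the lower limit in \eqref{eq:sharp} is finite, and we pass to a subsequence along which it is a limit. Then \eqref{eq:basic} gives $\int_XJ_k\vol=O(1/k)$. Taylor's formula gives $J_k\geq\frac12v''(y_1)\Var_k[y]$, so
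\[
\int_X\Var_k[y]\,\vol=O(1/k).
\]
By Lemma~\ref{lem:variance}, $f_k$ is bounded in $W^{1,2}$. Along a further subsequence, it converges in $L^2$ to a $\T$-invariant function $f\in W^{1,2}$ with $y_0\leq f\leq y_1$. For any Lipschitz function $\psi$ we have $|\E_k[\psi]-\psi(f_k)|\leq\operatorname{Lip}(\psi)\Var_k[y]^{1/2}$, and so
\begin{equation}\label{eq:L2}
\E_k[\psi]\to\psi(f)\quad\text{in }L^2.
\end{equation}
Taking $\psi=y^{-n-1}$ in \eqref{eq:trace}, we find
\begin{equation}\label{eq:volume}
\bV(f)=\int y^{-n-1}\dd\nu.
\end{equation}

To bound $J_k$ with the sharp constant, we write $v$ as a superposition of squares. Put $\psi_c(y)=\max(c-y,0)$ and $\kappa=-v'''>0$. Then
\[
v(y)=\frac12\int_0^\infty\psi_c(y)^2\,\kappa(c)\dd c,\qquad v''(y)=\int_y^\infty\kappa(c)\dd c.
\]
Since $\psi_c$ is convex, $\E_k[\psi_c]\geq\psi_c(f_k)\geq0$, and hence $\E_k[\psi_c^2]-\psi_c(f_k)^2\geq\Var_k[\psi_c]$. Lemma~\ref{lem:variance} then gives
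\[
kJ_k\geq\frac14\int_0^\infty\bigl|\dd\E_k[\psi_c]\bigr|^2_{\omega_k}\,\kappa(c)\dd c.
\]
Recall that $\rho_k\to1$ and $\omega_k\to\omega$ uniformly. By Fatou's lemma, \eqref{eq:L2} and the lower semicontinuity of the Dirichlet energy in $L^2$,
\[
\liminf_k\,k\int_XJ_k\,\rho_k\,\vol\geq\frac14\int_0^\infty\Bigl(\int_{\{f<c\}}|\dd f|^2\vol\Bigr)\kappa(c)\dd c=\frac14\int_Xv''(f)|\dd f|^2\vol.
\]
As $v''(y)=n(n+1)y^{-n-2}$, letting $k\to\infty$ in \eqref{eq:basic} gives $4\lim_kD_k(y^{-n})\geq\bS(f)$. Now \eqref{eq:sharp} follows from \eqref{eq:sobolev} and \eqref{eq:volume}.
\end{proof}

\subsection{Passing to the index character}

\begin{proof}[Proof of Lemma~\ref{lem:Mellin}]
All sums are over $k\geq k_0$, with $k_0$ so large that \eqref{eq:crude} holds. By \eqref{eq:sum}, as $t\to0^+$,
\[
G(t):=\sum_kk^{n-1}D_k(e^{-tky})=F(t)-\frac{n!}{t^{n+1}}\int y^{-n-1}\dd\nu+O(1).
\]
The functions $e^{-u(y-y_0/2)}$, $u\geq0$, are uniformly bounded and uniformly Lipschitz on $[y_0,y_1]$. So the weak convergence of $\nu_k$ gives $|D_k(e^{-tky})|\leq\varepsilon_kk\,e^{-tky_0/2}$ with $\varepsilon_k\to0$. It follows that $G(t)=o(t^{-n-1})$ at $0$, and that $G$ decays exponentially at infinity. Comparing with \eqref{eq:expansion}, we get the formula for $a_0$, and
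\[
G(t)=(n-1)!\,a_1t^{-n}+O(t^{1-n}).
\]
For $z>n$ we have
\[
\int_0^\infty t^{z-1}G(t)\dd t=\Gamma(z)\sum_kk^{n-1-z}D_k(y^{-z}).
\]
Termwise integration is allowed by Tonelli's theorem, because $D_k(e^{-tky})\geq-Ce^{-tky_0}$ by \eqref{eq:crude}. Multiplying by $z-n$ and letting $z\to n^+$, we obtain
\begin{equation}\label{eq:residue}
a_1=\lim_{z\to n^+}(z-n)\sum_kk^{n-1-z}D_k(y^{-z}).
\end{equation}
Fix $\delta\in(0,1)$. For $z$ close to $n$, the function $y^{-z}-(1-\delta)y^{-n}$ is convex, decreasing and bounded by $2\delta y_0^{-n}$ on $[y_0,y_1]$. So \eqref{eq:crude} gives
\[
D_k(y^{-z})\geq(1-\delta)D_k(y^{-n})-2C\delta y_0^{-n}.
\]
The coefficients $(z-n)k^{n-1-z}$ in \eqref{eq:residue} are positive, each tends to $0$, and their sum tends to $1$. Hence $a_1\geq(1-\delta)\liminf_kD_k(y^{-n})-2C\delta y_0^{-n}$, and we let $\delta\to0$.
\end{proof}

\end{document}
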